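\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Sp}{\operatorname{Sp}_{N,C}(M)}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\bX}{\partial_\infty X}

\title{A short proof of the Dirichlet, Cusick and Hall theorems\\
for spiraling spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given a closed geodesic in a cusped negatively curved manifold of finite
volume, Parkkonen and Paulin proved that its spiraling spectrum is bounded.
In constant curvature, they proved that it is closed and, from dimension three
on, that it contains a Hall ray. We give a short self-contained proof, which
does not need the curvature to be constant. The Hall ray comes from Baire's
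theorem, applied in a metric space with a separated family of weighted points.
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of finite volume, with
$\dim M\geq2$ and sectional curvature at most $-1$. Fix a cusp of $M$, a
Margulis neighbourhood $N$ of it, and a closed geodesic $C$. We are concerned
with how long the geodesics coming out of this cusp can wind around $C$.

We use the definitions of Parkkonen and Paulin \cite{PP}. Parametrise each
geodesic line coming out of the cusp so that it first reaches $\partial N$ at
time $0$. Those which do not end in a cusp form a space $\Lk_N(M)$, carrying
the Hamenst\"adt distance $d_N$. Those which are forward asymptotic to $C$ form
a subset $\Lk_{N,C}(M)$. An element $r$ of this subset determines a homotopy
class of paths from $\partial N$ to $C$, whose minimal length is denoted by
$D(r)$. The \emph{spiraling spectrum} $\Sp$ is the set of the numbers
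$$
c(\xi)=\liminf_{r\in\Lk_{N,C}(M),\ D(r)\to+\infty}e^{D(r)}d_N(\xi,r),
\qquad \xi\in\Lk_N(M)-\Lk_{N,C}(M).
$$
We prove the following two results.

\begin{theo}[Dirichlet-type theorem]\label{th:A}
The set $\Sp$ is a bounded subset of $[0,+\infty[$.
\end{theo}

\begin{theo}[Cusick-type and Hall-type theorem]\label{th:B}
The set $\Sp$ is closed. If $\dim M\geq3$, it contains $[0,c]$ for some $c>0$.
\end{theo}

These are Theorems 1.1 and 1.2 of \cite{PP}, where the second one is stated in
constant curvature only. They are modelled on classical properties of the
Lagrange spectrum \cite{Cus,Hal}. In \cite{PP}, closedness is deduced from a
theorem of Maucourant \cite{Mau}, based on the closing lemma. The Hall ray
takes two inductive constructions. The first one, which is the main
construction of \cite{PP2}, gives a geodesic with one prescribed penetration in
a family of tubes. The second one \cite[Theorem 5.2]{PP} repeats it infinitely
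often, while keeping track of entrance and exit times. We know of no other
proof in this generality. Lin \cite{Lin} obtained Hall rays for the modular
surface by continued fractions; see \cite{CWZ} for recent work on Hall rays in
simultaneous approximation.

Our proof of the Hall ray takes place on the boundary at infinity. It uses only
that the endpoints of the lifts of $C$ are dense and separated, and that
spheres contain large connected sets. We define a closed set on which the
spiraling constant is at least $c$, and show by a single perturbation that it
equals $c$ at a generic point of this set. There are no tubes or penetration
maps, and Baire's theorem replaces the second induction. Closedness is proved
by splicing geodesics, with convexity in place of the closing lemma.

Several ingredients have earlier sources. The proof of Theorem \ref{th:A} is a
condensed form of that of \cite[Proposition 4.6]{PP}. Proving closedness by
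concatenation goes back to \cite{Cus,Mau}, and a proper function on the unit
tangent bundle, different from ours, is used for this purpose in \cite{PP}.
Separation estimates such as Lemma \ref{le:sep} go back to Patterson
\cite{Pat}. Lemma \ref{le:avoid} is the usual strategy in Schmidt's game
\cite{Sch,McM}, which was applied to endpoints of geodesic lines in
\cite{Wei,BGSV}. The idea of avoiding obstacles while staying on a level set
comes from \cite{PP2}, and our choice of a largest weight in Section
\ref{se:hall} corresponds to the choice of a first entrance time in \cite{PP}.
What we add is mainly Theorem \ref{th:metric} and its proof by category.

Theorems \ref{th:A} and \ref{th:B} are proved in Sections
\ref{se:prel}--\ref{se:hall}. Section \ref{se:comp}, on which they do not
depend, recovers the variants given in the body of \cite{PP}.

\section{Preliminaries}\label{se:prel}

Write $M=\Ga\backslash X$ with $X$ simply connected, and put
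$\delta=\log(1+\sqrt2)$. We refer to \cite{BH} for comparison and convexity in
$X$, and to \cite{Bou} and \cite[Appendix]{HP} for the distances on $\bX$.

Let $\eta\in\bX$, and let $b:X\to\mathbb R$ be a Busemann function at $\eta$,
tending to $-\infty$ along the rays to $\eta$. It is $1$-Lipschitz. For
$\xi\neq\eta$, let $\rho_\xi$ be the geodesic line from $\eta$ to $\xi$ with
$b(\rho_\xi(t))=t$. The \emph{Hamenst\"adt distance}
$$
d_b(\xi,\zeta)=\lim_{t\to+\infty}e^{\ell_t/2-t},
\qquad\text{where }\ \ell_t=d(\rho_\xi(t),\rho_\zeta(t)),
$$
induces the topology of $\bX-\{\eta\}$, and its closed balls are compact.

For $x\in X$, the \emph{visual distance} $d_x(\xi,\zeta)=e^{-(\xi|\zeta)_x}$,
defined by the Gromov product, is continuous in $(x,\xi,\zeta)$ and satisfies
$\sin\frac12\angle_x(\xi,\zeta)\leq d_x(\xi,\zeta)\leq1$. If $x=\rho_\xi(t)$,
then $b(p)=t+d(x,p)-2(p|\eta)_x$ for $p\in X$, and $(\xi|\eta)_x=0$. Hence
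\begin{equation}\label{eq:vis}
e^t\,d_b(\xi,\zeta)=\frac{d_x(\xi,\zeta)}{d_x(\eta,\zeta)}\;.
\end{equation}

\begin{lemm}\label{le:comp}
{\rm(1)} For every $t$, we have
$\ell_t\leq e^t\,d_b(\xi,\zeta)\leq e^{\ell_t/2}$.

{\rm(2)} Let $L$ be a geodesic line not having $\eta$ as an endpoint, let $p_0$
be the point of $L$ where $b$ is minimal, and let $\alpha$ be an endpoint of
$L$. Then $d\big(p,\rho_\alpha(b(p))\big)\leq2\delta$ for every
$p\in[p_0,\alpha[$.
\end{lemm}

\begin{proof}
(1) Let $s\geq t$. We have $\ell_s\leq\ell_t+2(s-t)$. Comparing the triangle
$(\eta,\rho_\xi(s),\rho_\zeta(s))$ with a hyperbolic one gives
$\ell_t\leq2\sinh(\ell_t/2)\leq2e^{t-s}\sinh(\ell_s/2)$. Let $s\to+\infty$.

(2) The triangle $(\eta,p_0,\alpha)$ has a right angle at $p_0$, so by
comparison $p_0$ is within $\delta$ of the line $\rho_\alpha$. By convexity, so
is $p$. If $d(p,\rho_\alpha(s))\leq\delta$, then $|s-b(p)|\leq\delta$.
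\end{proof}

With $L$ and $\alpha$ as in the lemma, the two assertions together give
\begin{equation}\label{eq:near}
d(\rho_\xi(t),L)\leq e^t\,d_b(\xi,\alpha)+2\delta
\qquad\text{for all }\xi\neq\eta\text{ and }t\geq\min_L b.
\end{equation}

\section{The spiraling spectrum as an approximation spectrum}

As in \cite{PP}, we use finite volume in the following form (see \cite{Bow}):
the group $\Ga$ is geometrically finite, with limit set $\bX$. In particular, a
geodesic ray in $M$ which does not end in a cusp returns at arbitrarily large
times to a fixed compact set $M_0$, the thick part.

Let $\infty\in\bX$ be a parabolic point over the given cusp. From now on,
$\rho_\xi$ refers to $\eta=\infty$ and to the Busemann function $b$ for which
$\{b\leq0\}$ covers $N$. Put $Z=\bX-\{\infty\}$ and $d_\infty=d_b$. Call
$\xi\in Z$ \emph{recurrent} if the image of $\rho_\xi$ in $M$ does not end in a
cusp.

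The lifts of $C$ form a locally finite family of lines. Their endpoints form a
countable, dense, $\Ga$-invariant subset $A$ of $Z$. Since $\Ga$ is discrete,
each $\alpha\in A$ is an endpoint of only one lift $L_\alpha$. Put
$D(\alpha)=\min_{L_\alpha}b$. This is bounded below, as $C$ is compact, and when
positive it is the distance from $\{b=0\}$ to $L_\alpha$.

The spaces $\Lk_N(M)$ and $\Lk_{N,C}(M)$ are the quotients, by the stabiliser of
$\infty$, of the set of recurrent points and of $A$, and $d_N$ is the quotient
of $d_\infty$. So $\Sp$ is the set of values of
$$
c(\xi)=\liminf_{\alpha\in A,\ D(\alpha)\to+\infty}
e^{D(\alpha)}d_\infty(\xi,\alpha)
$$
at the recurrent points of $Z-A$. By \eqref{eq:near} with $t=D(\alpha)$, a point
$\xi$ with $c(\xi)<+\infty$ is recurrent. Hence
\begin{equation}\label{eq:finite}
\text{every finite value of $c$ on $Z-A$ belongs to $\Sp$.}
\end{equation}

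\begin{lemm}\label{le:sep}
There exists $\kappa>0$ such that
$d_\infty(\alpha,\beta)\geq\kappa\min\{e^{-D(\alpha)},e^{-D(\beta)}\}$ for all
distinct $\alpha,\beta\in A$.
\end{lemm}

\begin{proof}
Otherwise there are $\alpha_n\neq\beta_n$ with
$e^{t_n}d_\infty(\alpha_n,\beta_n)\to0$, where
$t_n=\max\{D(\alpha_n),D(\beta_n)\}$. By \eqref{eq:near}, the point
$\rho_{\alpha_n}(t_n)$ is at bounded distance from both $L_{\alpha_n}$ and
$L_{\beta_n}$. As $C$ is compact, there are $\ga_n\in\Ga$ such that, along a
subsequence, $\ga_n\dot\rho_{\alpha_n}(t_n)$ converges to a unit vector $w$. By
Lemma \ref{le:comp}\,(1) at the times $t_n$ and $t_n+1$, so does
$\ga_n\dot\rho_{\beta_n}(t_n)$. Thus $\ga_n\alpha_n$ and $\ga_n\beta_n$ have the
same limit. They range over a finite set, being endpoints of lifts that meet a
fixed ball. So they are eventually equal, a contradiction.
\end{proof}

In particular, the sets $\{\alpha\in A: D(\alpha)\leq T\}$ are closed in $Z$. So
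if $\alpha_n\in A$ converges to a point of $Z-A$, then $D(\alpha_n)\to+\infty$.

\section{The basic properties of the spectrum}

\subsection{The boundedness of the spectrum}\label{ss:bound}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $\Delta=\max_{x\in M_0}d(x,C)$, and let $\xi\in Z-A$ be recurrent. There are
times $t_n\to+\infty$ and points $p_n$ on lifts of $C$ with
$d(\rho_\xi(t_n),p_n)\leq\Delta$. Put $s_n=b(p_n)$, so that
$|s_n-t_n|\leq\Delta$. By Lemma \ref{le:comp}\,(2), the lift through $p_n$ has
an endpoint $\alpha_n$ with
$d(\rho_\xi(s_n),\rho_{\alpha_n}(s_n))\leq2\Delta+2\delta$. By Lemma
\ref{le:comp}\,(1),
$$
d_\infty(\xi,\alpha_n)\leq e^{\Delta+\delta-s_n}
\leq e^{\Delta+\delta-D(\alpha_n)}.
$$
Hence $\alpha_n\to\xi$, so $D(\alpha_n)\to+\infty$, and
$c(\xi)\leq(1+\sqrt2)\,e^\Delta$.
\end{proof}

\subsection{The closedness of the spectrum}\label{ss:closed}

Let $\phi^t$ be the geodesic flow. For $v\in T^1X$, write $v(t)$ for the base
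point of $\phi^tv$, and $v_\pm=v(\pm\infty)$. Endow $T^1X$ with the proper
$\Ga$-invariant distance $d(v,w)=\max_{0\leq t\leq1}d(v(t),w(t))$. Let $b_v$ be
the Busemann function at $v_-$ which vanishes at $v(0)$, and define
$$
D_v(\alpha)=\inf_{L_\alpha}b_v,\qquad
f_\alpha(v)=|D_v(\alpha)|+e^{D_v(\alpha)}d_{b_v}(v_+,\alpha),\qquad
f=\inf_{\alpha\in A}f_\alpha .
$$
When $v_-$ is an endpoint of $L_\alpha$, we have $D_v(\alpha)=-\infty$, and we
set $f_\alpha(v)=+\infty$.

\begin{lemm}\label{le:f}
The map $f$ is continuous and $\Ga$-invariant, its sublevel sets are compact
modulo $\Ga$, and $c(\xi)=\liminf_{t\to+\infty}f(\dot\rho_\xi(t))$ for every
$\xi\in Z$.
\end{lemm}

\begin{proof}
Invariance is clear. The map $f_\alpha$ is continuous where it is finite, by
\eqref{eq:vis} and the continuity of the projection of $v_-$ on $L_\alpha$. It
is continuous where it is infinite, because $v\mapsto D_v(\alpha)$ is upper
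semicontinuous. Applying \eqref{eq:near} to $b_v$ at the time $D_v(\alpha)$
gives
$$
d(v(0),L_\alpha)\leq f_\alpha(v)+2\delta .
$$
So $f$ is locally the minimum of finitely many $f_\alpha$, and its sublevel sets
are compact modulo $\Ga$. The last claim follows from the identity
$f_\alpha(\dot\rho_\xi(t))=|D(\alpha)-t|+e^{D(\alpha)}d_\infty(\xi,\alpha)$.
\end{proof}

In particular, $\min\{f,K\}$ is uniformly continuous for every constant $K$.
Let $\omega(\xi)$ be the set of limits of sequences $\ga_k\dot\rho_\xi(t_k)$
with $\ga_k\in\Ga$ and $t_k\to+\infty$. The distance between two asymptotic rays
tends to $0$ after a shift of time. So $\omega(\xi)$ and $c(\xi)$ are constant
on the intersection of $Z$ with any orbit of $\Ga$.

If $u,u'\in T^1X$ and $u_-\neq u'_+$, define their \emph{splice} $u''$ by
$u''_-=u_-$, $u''_+=u'_+$ and $b_u(u''(0))=0$. Given $\epsilon>0$, every
$w\in T^1X$ has an open neighbourhood $V(w,\epsilon)$ such that, for all $u,u'$
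in it, the splice is defined and
\begin{equation}\label{eq:splice}
d(\phi^tu'',\phi^tu)\leq\epsilon\ \text{ for }t\leq0,\qquad
d(\phi^tu'',\phi^tu')\leq\epsilon\ \text{ for }t\geq0 .
\end{equation}
Indeed, this holds at $t=0$ by continuity, and the distance between two
asymptotic rays is nonincreasing by convexity.

\begin{proof}[Proof of the first assertion of Theorem \ref{th:B}]
Let $\xi_n\in Z-A$ be such that the $c(\xi_n)$ are finite and converge to
$c<+\infty$. By Lemma \ref{le:f}, the sets $\omega(\xi_n)$ meet a fixed compact
set. After extraction, there is therefore a vector $w$ such that
$V_n=V(w,2^{-n})$ meets both $\omega(\xi_n)$ and $\omega(\xi_{n+1})$, for every
$n\geq1$. Enumerate $A=\{a_1,a_2,\dots\}$.

We construct points $\zeta_n\in Z\cap\Ga\xi_n$ and times $t_n$, starting from
$\zeta_1=\xi_1$ and $t_0=0$. Given $\zeta_n$ and $t_{n-1}$, choose $\ga\in\Ga$
and $t_n\geq t_{n-1}+1$ with $u=\ga\dot\rho_{\zeta_n}(t_n)\in V_n$. Since
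$c(\zeta_n)=c(\xi_n)$ and $\zeta_n\notin A$, we may take $t_n$ so large that
\begin{equation}\label{eq:tn}
\min_{t_{n-1}\leq t\leq t_n}f(\dot\rho_{\zeta_n}(t))\leq c(\xi_n)+\tfrac1n,
\qquad d(\rho_{\zeta_n}(t_n),\rho_{a_n}(t_n))>1 .
\end{equation}
Next choose $u'=\ga'\dot\rho_{\xi_{n+1}}(s)\in V_n$, with $\ga'\in\Ga$ and $s$
so large that $f(\dot\rho_{\xi_{n+1}}(t))\geq c(\xi_{n+1})-\frac1n$ for all
$t\geq s$. Put $\zeta_{n+1}=\ga^{-1}\ga'\xi_{n+1}$. The splice of $u$ and $u'$
is $\ga\dot\rho_{\zeta_{n+1}}(t_n)$. By \eqref{eq:splice} and the uniform
continuity of $\min\{f,c+1\}$,
\begin{equation}\label{eq:step}
d(\dot\rho_{\zeta_{n+1}}(t),\dot\rho_{\zeta_n}(t))\leq2^{-n}\ \text{ for }
t\leq t_n,\qquad
\inf_{t\geq t_n}f(\dot\rho_{\zeta_{n+1}}(t))\geq c-o(1).
\end{equation}

So the lines $\rho_{\zeta_n}$ converge to a line $\rho_\zeta$, and
$d(\dot\rho_\zeta(t),\dot\rho_{\zeta_n}(t))\leq2^{1-n}$ for $t\leq t_n$. By
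\eqref{eq:tn}, we have $\zeta\neq a_n$ for every $n$. By \eqref{eq:tn},
\eqref{eq:step} and uniform continuity again, the minimum of
$f(\dot\rho_\zeta(t))$ on $[t_{n-1},t_n]$ tends to $c$. Hence $c(\zeta)=c$, and
$c\in\Sp$ by \eqref{eq:finite}.
\end{proof}

\section{Hall rays in metric spaces}\label{se:hall}

We deduce the Hall ray from the following statement, in which neither the group
nor the curvature appears.

\begin{theo}\label{th:metric}
Let $(Z,d)$ be a nonempty proper metric space and let $0<\theta\leq1$. Assume
that for every $t>0$, every sphere of radius $t$ contains a compact connected
set of diameter at least $\theta t$. Let $A$ be a countable dense subset of $Z$,
and let $(r_\alpha)_{\alpha\in A}$ be a bounded family of positive weights with
\begin{equation}\label{eq:sep}
d(\alpha,\beta)\geq\min\{r_\alpha,r_\beta\}\qquad\text{for all }\alpha\neq\beta .
\end{equation}
Then for every $c\in[0,\theta/288[$, there exists $x\in Z-A$ such that
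$\liminf_{r_\alpha\to0}d(x,\alpha)/r_\alpha=c$.
\end{theo}

By \eqref{eq:sep}, a bounded set contains only finitely many points of $A$ whose
weight exceeds a given positive number. Put $m=\theta/48$.

\begin{lemm}\label{le:avoid}
Every sphere of radius $t>0$ contains a point $y$ such that
$d(y,\beta)\geq m\,r_\beta$ for all $\beta\in A$ with $r_\beta\leq2t$.
\end{lemm}

\begin{proof}
Let $K$ be a compact connected subset of the sphere, of diameter at least
$\theta t$, and let $y_0\in K$. For $k\geq0$, put
$$
s_k=4^{-k-1}\theta t,\qquad
A_k=\{\beta\in A\;:\;4^{-k-1}\cdot2t<r_\beta\leq4^{-k}\cdot2t\}.
$$
Given $y_k\in K$, connectedness gives $y'\in K$ with $d(y_k,y')=s_k$. One of
$y_k,y'$ is at distance at least $s_k/2$ from every point of $A_k$. Indeed,
otherwise there would be $\beta,\beta'\in A_k$ with $0<d(\beta,\beta')<2s_k$,
contrary to \eqref{eq:sep}. Call this point $y_{k+1}$.

The sequence $(y_k)$ converges to some $y\in K$, and
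$d(y,y_{k+1})\leq\sum_{j>k}s_j=s_k/3$. Hence
$d(y,\beta)\geq s_k/6\geq m\,r_\beta$ for $\beta\in A_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:metric}]
We have $0\leq c<m/6$. Let $Y$ be the set of points $x\in Z$ such that
\begin{enumerate}
\item[(a)] $d(x,\beta)>c\,r_\beta$ for every $\beta\in A$;
\item[(b)] for some $R>0$, we have $d(x,\beta)\geq m\,r_\beta$ whenever
$r_\beta\leq R$.
\end{enumerate}
It is disjoint from $A$, and it is nonempty by Lemma \ref{le:avoid} with $t$
large.

\medskip\noindent\textbf{Claim.}
\emph{Let $x\in Y$, $c<c'<m/6$ and $\epsilon>0$. There exist $y\in Y$ and
$\alpha\in A$ such that $d(x,y)<\epsilon$, $r_\alpha<\epsilon$ and
$d(y,\alpha)=c'r_\alpha$.}

\medskip
We first deduce the theorem. By the claim, the open subsets
$$
U_n=\big\{y\in\overline Y\;:\;d(y,\alpha)<(c+\tfrac1n)\,r_\alpha
\text{ for some }\alpha\in A\text{ with }r_\alpha<\tfrac1n\big\}
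$$
of $\overline Y$ are dense. So are the open subsets $\overline Y-\{\beta\}$ for
$\beta\in A$, since they contain $Y$. By Baire's theorem, some
$x\in\overline Y-A$ lies in every $U_n$, so that its lower limit is at most $c$.
It is at least $c$, because $d(\cdot,\beta)\geq c\,r_\beta$ on $\overline Y$ for
every $\beta\in A$.

\medskip
We now prove the claim. Let $R$ be given by (b). The closed balls
$B(\beta,c\,r_\beta)$ with $r_\beta>R$ form a locally finite family and miss
$x$. Decreasing $\epsilon$, we may assume that they miss $B(x,\epsilon)$. Take
$a\in A$ with $d(x,a)<m\epsilon/2$, so that $r_a\leq R$. Among the $\alpha\in A$
with
$$
r_\alpha\leq R\qquad\text{and}\qquad d(a,\alpha)\leq\tfrac m2\,r_\alpha,
$$
which form a bounded set containing $a$, choose one of largest weight. By (b),
$$
m\,r_\alpha\leq d(x,\alpha)\leq d(x,a)+\tfrac m2\,r_\alpha,
$$
whence $r_\alpha<\epsilon$ and $d(x,\alpha)<m\epsilon$. Moreover,
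\begin{equation}\label{eq:far}
d(\alpha,\beta)\geq\tfrac m3\,r_\beta
\qquad\text{whenever $\beta\neq\alpha$ and $r_\beta\leq R$.}
\end{equation}
If $r_\beta\leq r_\alpha$, this follows from \eqref{eq:sep}. If
$r_\beta>r_\alpha$, then $r_\alpha\leq d(\alpha,\beta)$ by \eqref{eq:sep}, and
the choice of $\alpha$ gives
$\frac m2r_\beta<d(a,\beta)\leq\frac m2r_\alpha+d(\alpha,\beta)
\leq\frac32d(\alpha,\beta)$.

Let $y$ be given by Lemma \ref{le:avoid} on the sphere of centre $\alpha$ and
radius $t=c'r_\alpha$. Then $d(x,y)<2m\epsilon<\epsilon$, and $y$ satisfies (b).
It satisfies (a) for $\beta=\alpha$ since $c'>c$, for $r_\beta\leq2t$ since
$m>c$, and for $r_\beta>R$ by the choice of $\epsilon$. For any other $\beta$,
we have $d(\alpha,\beta)\geq\min\{r_\alpha,r_\beta\}\geq2t$. So by
\eqref{eq:far},
$$
d(y,\beta)\geq d(\alpha,\beta)-t\geq\tfrac12\,d(\alpha,\beta)
\geq\tfrac m6\,r_\beta>c\,r_\beta .
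$$
Thus $y\in Y$.
\end{proof}

We return to $Z=\bX-\{\infty\}$. When the curvature is $-1$, the space
$(Z,d_\infty)$ is Euclidean, and the next lemma is obvious.

\begin{lemm}\label{le:sphere}
If $\dim M\geq3$, every sphere of radius $t>0$ in $(Z,d_\infty)$ contains a
compact connected set of diameter at least $t/4$.
\end{lemm}

\begin{proof}
We use the Phragm\'en--Brouwer property \cite[Chapter II]{Wil}: if a closed
subset of $\mathbb S^k$, with $k\geq2$, separates two points, then so does one
of its connected components. The sphere of centre $a$ and radius $t$ separates
$a$ from $\infty$ in $\bX\simeq\mathbb S^{\dim M-1}$. Let $K$ be a component
which does so too.

Take $\xi\in K$ and $x=\rho_\xi(\log(2/t))$, and identify $\bX$ with the round
sphere $T^1_xX$, on which $\xi$ and $\infty$ are antipodal. By \eqref{eq:vis},
we have $d_x(\infty,a)\leq\frac12$. So the connected cap
$\{\zeta:\angle_x(\infty,\zeta)\leq\pi/3\}$ contains $a$ and $\infty$, and hence
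a point $\zeta\in K$. Then $\angle_x(\xi,\zeta)\geq2\pi/3$, and \eqref{eq:vis}
gives $\frac2t\,d_\infty(\xi,\zeta)\geq d_x(\xi,\zeta)\geq\frac12$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{th:B}]
By Lemmas \ref{le:sep} and \ref{le:sphere}, Theorem \ref{th:metric} applies to
$(Z,d_\infty)$ with $\theta=1/4$ and $r_\alpha=\kappa\,e^{-D(\alpha)}$. By
\eqref{eq:finite}, the spectrum contains $[0,\kappa/1152[$.
\end{proof}

\section{Applications to other spectra}\label{se:comp}

We never used that $\Ga$ is torsion-free, so the proofs cover the arithmetic
orbifolds of \cite[Section 6]{PP}. The density of $A$ was used only for the Hall
ray, so boundedness and closedness hold for all nonelementary geometrically
finite groups, with conical limit points as the recurrent points. The remaining
forms of the three theorems in \cite{PP} are obtained as follows.

\paragraph{Other weights.}
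Let $\alpha^*$ be the other endpoint of $L_\alpha$. Lemma \ref{le:comp} at the
time $D(\alpha)$ gives $d_\infty(\alpha,\alpha^*)\leq e^{2\delta-D(\alpha)}$. So
if $\dim M\geq3$, Theorem \ref{th:metric} also applies with
$r_\alpha=\kappa e^{-2\delta}d_\infty(\alpha,\alpha^*)$, and the points it
produces have $c(\xi)<+\infty$. Therefore
$$
\liminf_{d_\infty(\alpha,\alpha^*)\to0}\
\frac{d_\infty(\xi,\alpha)}{d_\infty(\alpha,\alpha^*)}
$$
takes every small nonnegative value at recurrent points $\xi\notin A$. This is
\cite[Corollary 5.5]{PP}, without its assumption that the Hamenst\"adt spheres
are topological spheres.

\paragraph{Periodic values.}
Theorem 4.8 of \cite{PP} adds that the values of $c$ at the hyperbolic fixed
points outside $A$ are dense in the spectrum. To see this, let $\xi\in Z-A$ be
recurrent, let $w\in\omega(\xi)$, and let $T$ be the set of unit vectors tangent
to the lifts of $C$. The components of $T$ are uniformly apart, by local
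finiteness and cocompactness. As $\xi\notin A$, there is thus $\epsilon>0$ such
that $d(\dot\rho_\xi(t),T)\geq\epsilon$ at arbitrarily large times. Choose
$\ga_n\dot\rho_\xi(t_n)\to w$ so that the intervals $I_n=[t_n,t_{n+1}]$ have
lengths tending to $+\infty$, each contain such a time, and satisfy
$\min_{I_n}f\circ\dot\rho_\xi\to c(\xi)$.

For $g_n=\ga_n\ga_{n+1}^{-1}$, we have $g_n^{\pm1}w(0)\to w_\pm$. So for $n$
large, $g_n$ is hyperbolic, and its axis has a tangent vector $u_n$ tending to
$w$. The vectors $u_n$ and $g_nu_n$ are $o(1)$-close to the two ends of
$\ga_n\dot\rho_\xi(I_n)$. By convexity, the orbit segment between them is at
Hausdorff distance $o(1)$ from $\ga_n\dot\rho_\xi(I_n)$. Hence the axis is not a
lift of $C$. The value of $c$ at its forward endpoint is the minimum of $f$
along it, which tends to $c(\xi)$.

\paragraph{Other convex sets.}
In \cite[Theorem 4.4]{PP}, the space $X$ is proper and ${\rm CAT}(-1)$, and
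$\Ga$ is geometrically finite. The horoball becomes a closed convex set
$C_\infty$. The lifts of $C$ become the locally finite family of translates of
the convex hull $C_0$ of a convex-cocompact subgroup, and
$D(\ga)=d(C_\infty,\ga C_0)$. The map $d_\infty$ is defined by the limit of
Section \ref{se:prel}, along the rays starting from the closest points on
$C_\infty$. The argument of Section \ref{ss:bound} then reads as follows.

Fix a line $L\subset C_0$, and $\Delta$ such that the thick part of the convex
hull of $\Ga$ is within $\Delta$ of $\Ga L$. Let $\xi$ be a conical limit point
outside $\partial_\infty C_\infty\cup\Ga\partial_\infty C_0$, and let $x$ be its
closest point on $C_\infty$. Take $p_n\in\ga_nL$ within $\Delta$ of $[x,\xi[$,
with $p_n\to\xi$. As triangles are $\delta$-thin, $p_n$ is within $\delta$ of
$[x,\alpha_n[$ for some endpoint $\alpha_n$ of $\ga_nL$. Hence
$$
d_x(\xi,\alpha_n)\leq e^{\Delta+\delta-d(x,p_n)}\leq e^{\Delta+\delta-D(\ga_n)}.
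$$
The closest point $x_n$ to $\alpha_n$ on $C_\infty$ tends to $x$, and
$d_\infty(\xi,\alpha_n)\leq e^{d(x,x_n)/2}d_x(\xi,\alpha_n)$ by convexity.

It remains to see that $D(\ga_n)\to+\infty$. Otherwise, along a subsequence,
there are $q_n\in\ga_nC_0$ at bounded distance from $C_\infty$. The ray
$[x,\xi[$ makes an angle at least $\pi/2$ with $C_\infty$, so the segments
$[q_n,p_n]\subset\ga_nC_0$ meet a fixed ball around $x$. Infinitely many
$\ga_nC_0$ then coincide, and have $\xi$ as a point at infinity, which was
excluded. So the approximation constant of $\xi$ is at most
$(1+\sqrt2)\,e^\Delta$.

\end{document}
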